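\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\cl}{\mathscr{C}}
\newcommand{\Cmax}{\mathscr{C}_{\max}}
\newcommand{\Ctwo}{\mathscr{C}_{(2)}}
\newcommand{\convp}{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\nc}{\nleftrightarrow}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{d})}

\title{The giant is almost local: a proof by counting}
\author{Claude}
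\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad found a necessary and sufficient condition under which the
relative size of the largest component of a locally convergent random graph
tends to the survival probability of the limit. We derive his theorem, together
with the local structure of the giant, from one deterministic inequality that
compares the largest component, as a set, with a locally defined set of vertices.

We also give a new proof of his main application, the law of large numbers for
the giant in the configuration model. A count of bridges and a single switching
verify the condition, without long explorations, sprinkling or truncation of
the degrees.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The \emph{local limit} of a sparse random graph, in the sense of Benjamini and
Schramm \cite{BS01} and Aldous and Steele \cite{AS04}, records what a typical
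vertex sees within a bounded distance. For each fixed $k$, it determines the
proportion of vertices in components of size at least $k$. It does not tell
whether these vertices form one \emph{giant component} or many smaller ones.

Van der Hofstad \cite[Theorem 2.2]{H21} identified the missing information. The
relative size of the largest component converges to the survival probability of
the limit exactly when few pairs of vertices lie in distinct large components.
By checking this condition, he then reproved the theorem of Molloy and Reed
\cite{MR95,MR98} on the configuration model, in the general form due to Janson
and Luczak \cite{JL09}. That check is the longest argument in \cite{H21}.

This paper gives simpler proofs of both results, under the original hypotheses.
Each proof rests on a count that is valid in every finite graph. The first count
shows that the largest component and the union of all components of size at
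least $k$ differ in at most $k+\sqrt{P_k}$ vertices, where $P_k$ is the number
of disconnected pairs in that union. Taking expectations gives the theorem.
The second count shows that, in a graph on $n$ vertices and for any fixed $r$,
at most $n/M$ bridges have $M$ or more vertices at distance $r$ on each side.
In the configuration model, a switching turns two disconnected vertices into the
ends of a bridge, and the condition follows.

Apart from basic probability, the only result that we quote is the extinction
criterion for branching processes. Section~\ref{sec-disc} compares our proofs
with earlier ones and records which ideas are borrowed.

\section{Size and local structure of the giant}
\label{sec-general}

This section deals with arbitrary locally convergent graphs. We recall the mode
of convergence in Section~\ref{sec-lc}, prove the main theorem in
Section~\ref{sec-size}, and deduce the local structure of the giant in
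Section~\ref{sec-structure}.

\paragraph{Notation.}
Graphs may have multiple edges and loops, and a loop adds two to the degree.
We write $d_v$ for the degree of $v$ and $\cl(v)$ for the vertex set of its
component, and $u\nc v$ means that $\cl(u)\neq\cl(v)$. The two largest components
are $\Cmax$ and $\Ctwo$, with any rule for ties; $\Ctwo=\varnothing$ in a
connected graph. The ball $B_r^{(G)}(v)$ is the graph, rooted at $v$, induced by
the vertices of $G$ within distance $r$ of $v$. The sphere
$\partial B_r^{(G)}(v)$ is the set of vertices at distance exactly $r$. Pairs of
vertices are ordered, and we put $s\wedge t=\min\{s,t\}$ and $s_+=\max\{s,0\}$.

\subsection{Local convergence}
\label{sec-lc}

Let $G_n$ be a random graph on $n$ vertices, and let $\mu$ be the law of a
connected, locally finite, rooted graph $(G,o)$. Then $G_n$ \emph{converges
locally in probability} to $\mu$ if, for each $r\geq0$ and each finite rooted
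graph $H$,
\begin{equation}
\label{eq-lc}
\frac1n\#\big\{v\colon B_r^{(G_n)}(v)\simeq H\big\}
\convp \mu\big(B_r^{(G)}(o)\simeq H\big),
\end{equation}
where $\simeq$ denotes rooted isomorphism. Call a function $f(G,v)$ \emph{local}
if, for some $r$, it depends only on the isomorphism class of $B_r^{(G)}(v)$.
Finitely many such classes carry all but an arbitrarily small part of the mass
of $\mu$. Hence \eqref{eq-lc} gives, for every bounded local $f$,
\begin{equation}
\label{eq-lcf}
\frac1n\sum_{v}f(G_n,v)\longrightarrow \expec_\mu[f(G,o)]
\qquad\text{in probability and in }L^1.
\end{equation}

\subsection{Size of the giant}
\label{sec-size}

For $k\geq1$, define
\begin{gather*}
L_k=\{v\in V(G_n)\colon |\cl(v)|\geq k\},\qquad
P_k=\#\{(u,v)\in L_k\times L_k\colon u\nc v\},\\
\delta_k=\limsup_{n\to\infty}\expec[P_k]/n^2,\qquad
\zeta_k=\mu(|\cl(o)|\geq k),\qquad \zeta=\mu(|\cl(o)|=\infty).
\end{gather*}
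Then $\zeta_k\downarrow\zeta$. Whether $v\in L_k$ can be read off from the ball
of radius $k$ around $v$, so local convergence gives $|L_k|/n\to\zeta_k$ in
$L^1$. The main theorem is as follows:

\begin{theorem}[The giant is almost local {\cite[Theorem 2.2]{H21}}]
\label{thm-main}
Suppose that $G_n$ converges locally in probability to $\mu$, and that
\begin{equation}
\label{eq-cond}
\lim_{k\to\infty}\delta_k=0.
\end{equation}
Then $|\Cmax|/n\convp\zeta$ and $|\Ctwo|/n\convp0$.
\end{theorem}

\begin{proof}
In every finite graph, with $\triangle$ denoting symmetric difference,
\begin{equation}
\label{eq-key}
|\Cmax\,\triangle\, L_k|\leq k+\sqrt{P_k}.
\end{equation}
Indeed, if $L_k$ is empty, then $|\Cmax|<k$. Otherwise $\Cmax\subseteq L_k$, and
the left side equals $m=|L_k|-|\Cmax|$. No component has more than $|\Cmax|$
vertices, so each vertex of $L_k$ is disconnected from at least $m$ vertices of
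$L_k$. Thus $P_k\geq |L_k|\,m\geq m^2$, which proves \eqref{eq-key}.

Also $|\Ctwo|\leq k+\sqrt{P_k}$, because $\Ctwo$ either has fewer than $k$
vertices or lies in $L_k\setminus\Cmax$. Since
$\expec[\sqrt{P_k}]\leq\sqrt{\expec[P_k]}$ and $|L_k|/n\to\zeta_k$ in $L^1$,
\[
\limsup_{n\to\infty}\expec\Big|\frac{|\Cmax|}{n}-\zeta\Big|
\leq\sqrt{\delta_k}+\zeta_k-\zeta,
\qquad
\limsup_{n\to\infty}\frac{\expec|\Ctwo|}{n}\leq\sqrt{\delta_k}.
\]
Both bounds tend to zero as $k\to\infty$.
\end{proof}

\begin{remark}[The condition is necessary {\cite[Remark 2.3]{H21}}]
Every pair counted by $P_k$ has a member outside $\Cmax$. Therefore
$P_k\leq2n|L_k\setminus\Cmax|=2n(|L_k|-|\Cmax|)_+$. If $G_n$ converges locally
in probability and $|\Cmax|/n\convp\zeta$, then bounded convergence gives
$\delta_k\leq2(\zeta_k-\zeta)$, and \eqref{eq-cond} holds.
\hfill$\blacktriangleleft$
\end{remark}

\subsection{Local structure of the giant}
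\label{sec-structure}

Since \eqref{eq-key} compares sets, and not only their sizes, it also controls
sums over the giant. We write $D_n$ for the degree of a uniform vertex of $G_n$,
and $E(\cl)$ for the edge set of a component $\cl$:

\begin{corollary}[Local statistics and edges of the giant]
\label{cor-structure}
Under the hypotheses of Theorem~\ref{thm-main}, every bounded local $f$ satisfies
\begin{equation}
\label{eq-f}
\frac1n\sum_{v\in\Cmax}f(G_n,v)\convp
\expec_\mu\big[f(G,o)\indic{|\cl(o)|=\infty}\big].
\end{equation}
If, in addition, $(D_n)_{n\geq1}$ is uniformly integrable, then
\begin{equation}
\label{eq-edges}
\frac{|E(\Cmax)|}{n}\convp\frac12\expec_\mu\big[d_o\indic{|\cl(o)|=\infty}\big],
\qquad \frac{|E(\Ctwo)|}{n}\convp0.
\end{equation}
\end{corollary}

Taking for $f$ the indicator of a given degree or of a given ball recovers
\cite[Theorems 2.4 and 2.5]{H21}. For the complement of the giant, subtract
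\eqref{eq-f} from \eqref{eq-lcf}.

\begin{proof}
Let $|f|\leq K$. Replace $\Cmax$ by $L_k$ using \eqref{eq-key}, and apply
\eqref{eq-lcf} to $f(G,v)\indic{|\cl(v)|\geq k}$. The $L^1$ distance between the
two sides of \eqref{eq-f} then has limit superior at most
$K(\sqrt{\delta_k}+\zeta_k-\zeta)$. Letting $k\to\infty$ proves \eqref{eq-f}.

For \eqref{eq-edges}, every component $\cl$ satisfies
\[
0\leq \frac{2|E(\cl)|}{n}-\frac1n\sum_{v\in\cl}(d_v\wedge K)
\leq\frac1n\sum_{v\in V(G_n)}(d_v-K)_+.
\]
The right side has mean $\expec[(D_n-K)_+]$, which tends to zero as $K\to\infty$,
uniformly in $n$. For $\cl=\Ctwo$, the truncated term is at most
$K|\Ctwo|/n\convp0$. For $\cl=\Cmax$, it converges in probability to
$\expec_\mu[(d_o\wedge K)\indic{|\cl(o)|=\infty}]\leq\sup_n\expec[D_n]<\infty$,
by \eqref{eq-f}. Let $K\to\infty$ and use monotone convergence.
\end{proof}

\section{The configuration model}
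\label{sec-CM}

We now verify \eqref{eq-cond} for the configuration model of Bollob\'as
\cite{B80}. Section~\ref{sec-model} contains the model and the result, and
Section~\ref{sec-proof} contains the proof. For completeness, the standard proof
of local convergence is given in Appendix~\ref{app-lc}.

\subsection{The model and the result}
\label{sec-model}

Let $\boldsymbol d=(d_1,\dots,d_n)$ be a degree sequence with even sum $\ell_n$,
and attach $d_v$ half-edges to vertex $v$. A \emph{pairing} $\pi$ is a perfect
matching of the half-edges. It defines a graph $G(\pi)$ with one edge for each
matched pair. The configuration model $G_n=\CM$ is $G(\pi)$ for a uniformly
chosen pairing $\pi$. Our assumptions on the degrees are those of \cite{H21}:

\begin{cond}[Convergence of the degrees]
\label{cond-deg}
The degree $D_n$ of a uniform vertex converges in distribution to a random
variable $D\geq1$, and $\expec[D_n]=\ell_n/n\to\expec[D]<\infty$.
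\end{cond}

In particular, $(D_n)_{n\geq1}$ is uniformly integrable. For $j\geq0$, put
\[
p_j=\prob(D=j),\qquad p_j^\star=\frac{(j+1)p_{j+1}}{\expec[D]},\qquad
\nu=\sum_{j\geq0}jp_j^\star=\frac{\expec[D(D-1)]}{\expec[D]}\in[0,\infty].
\]

\paragraph{The local limit.}
Under Condition~\ref{cond-deg}, $G_n$ converges locally in probability to the law
$\mu$ of a branching process tree in which the root has offspring law $(p_j)$
and every other vertex has offspring law $(p_j^\star)$; see
Appendix~\ref{app-lc}. Let $\xi$ be the smallest solution in $[0,1]$ of
\begin{equation}
\label{eq-xi}
\xi=\sum_{j\geq0}p_j^\star\xi^j.
\end{equation}
The classical extinction criterion (see, e.g., \cite[Theorem 3.1]{H17}) says that
a branching process with offspring law $(p_j^\star)$ dies out with probability
$\xi$, and that, when $p_1^\star<1$, we have $\xi<1$ if and only if $\nu>1$.
Since $D\geq1$, the assumption $p_2<1$ below ensures that
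$p_1^\star=2p_2/\expec[D]<1$.

\paragraph{The giant.}
Let $v_j(\Cmax)$ count the vertices of degree $j$ in $\Cmax$. We prove
\cite[Theorem 3.2]{H21}:

\begin{theorem}[The giant in $\CM$ \cite{MR95,MR98,JL09}]
\label{thm-CM}
Assume Condition~\ref{cond-deg} and $p_2<1$. Then, for every $j\geq0$,
\[
\frac{|\Cmax|}{n}\convp\zeta=\sum_{i\geq1}p_i(1-\xi^i),\qquad
\frac{v_j(\Cmax)}{n}\convp p_j(1-\xi^j),
\]
\[
\frac{|E(\Cmax)|}{n}\convp\tfrac12\expec[D](1-\xi^2),\qquad
\frac{|\Ctwo|}{n}\convp0,\qquad \frac{|E(\Ctwo)|}{n}\convp0.
\]
If $\nu>1$, then $\xi<1$ and $\zeta>0$. If $\nu\leq1$, then $\xi=1$ and all these
limits are zero.
\end{theorem}

\subsection{The proof by counting bridges}
\label{sec-proof}

We first count bridges in an arbitrary graph. We then transfer the count to
disconnected pairs in $\CM$, and finally pass to the limit.

\paragraph{Counting bridges.}
An edge $e$ of a graph $H$ is a \emph{bridge} if its ends $u$ and $v$ lie in
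different components of $H-e$. For such an edge and $r\geq0$, let
\[
w_r(H,e)=|\partial B_r^{(H-e)}(u)|\wedge|\partial B_r^{(H-e)}(v)|.
\]

\begin{lemma}[Few bridges have two large spheres]
\label{lem-bridge}
For every graph $H$ on $n$ vertices and every $r\geq0$,
\[
\sum_{e\text{ a bridge of }H}w_r(H,e)\leq n.
\]
\end{lemma}

\begin{proof}
Choose a root in each component, and for each vertex $z$ fix a shortest path
$\gamma_z$ from $z$ to its root. For a bridge $e$, let $u_e$ be the end that is
cut off from the root when $e$ is deleted, and put
$S_e=\partial B_r^{(H-e)}(u_e)$. Then $w_r(H,e)\leq|S_e|$, so it suffices to show
that the sets $S_e$ are disjoint.

If $z\in S_e$, then $\gamma_z$ must cross $e$, entering it at $u_e$. The part of
$\gamma_z$ before $e$ is a shortest path from $z$ to $u_e$ in $H-e$, and so has
length $r$. Hence $e$ is the $(r+1)$st edge of $\gamma_z$, and $z$
determines $e$.
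\end{proof}

\paragraph{Switching disconnected pairs into bridges.}
The next bound holds for every $n$, and makes no assumption on the degrees:

\begin{proposition}[Disconnected pairs have a small sphere]
\label{prop-switch}
For $G_n=\CM$ with any degree sequence, and every $r\geq1$,
\begin{equation}
\label{eq-switch}
\expec\Big[\sum_{(u,v)\colon u\nc v}
|\partial B_r^{(G_n)}(u)|\wedge|\partial B_r^{(G_n)}(v)|\Big]\leq2n\ell_n.
\end{equation}
\end{proposition}

\begin{proof}
Given a pairing $\pi$ and a half-edge $a$, write $a'$ for the partner of $a$ in
$\pi$. Let $s_\pi(a)$ be the number of vertices at distance $r-1$ from the vertex
of $a'$ in the graph $G(\pi)-aa'$. A shortest path from $u$ leaves through some
half-edge $a$ at $u$ and does not use the edge $aa'$ again. Hence
$|\partial B_r^{(G(\pi))}(u)|\leq\sum_{a\text{ at }u}s_\pi(a)$. On non-negative
numbers, $s\wedge t$ is increasing and subadditive in each argument. The sum in
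\eqref{eq-switch} is therefore at most
\[
T(\pi)=\sum_{(a,b)\colon a\nc b}s_\pi(a)\wedge s_\pi(b),
\]
where $a\nc b$ means that the half-edges $a$ and $b$ lie in different components
of $G(\pi)$.

Take $(\pi,a,b)$ with $a\nc b$. Replace the pairs $aa'$ and $bb'$ by $ab$ and
$a'b'$, and call the resulting pairing $\sigma$. Let $H_{\sigma,a}$ be
$G(\sigma)$ with the edge containing $a$ deleted, and let $e=a'b'$. Then
\[
H_{\sigma,a}-e=G(\pi)-aa'-bb'.
\]
The edges $aa'$ and $bb'$ lie in different components of $G(\pi)$, so deleting
either one leaves the component of the other unchanged. Thus $e$ is a bridge of
$H_{\sigma,a}$, and
\[
s_\pi(a)\wedge s_\pi(b)=w_{r-1}(H_{\sigma,a},e).
\]
Each triple $(\sigma,a,e)$ arises from at most two triples $(\pi,a,b)$. Indeed,
$b$ is the partner of $a$ in $\sigma$, and $\pi$ is recovered once we know which
half of $e$ is $a'$. By Lemma~\ref{lem-bridge},
\[
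\sum_\pi T(\pi)\leq2\sum_\sigma\sum_a\
\sum_{e\text{ a bridge of }H_{\sigma,a}}w_{r-1}(H_{\sigma,a},e)
\leq\sum_\sigma2\ell_nn.
\]
Dividing by the number of pairings gives \eqref{eq-switch}.
\end{proof}

\paragraph{Conclusion of the proof of Theorem~\ref{thm-CM}.}
Fix $r,M\geq1$. In a pair counted by $P_k$, either both spheres of radius $r$
have at least $M$ vertices, or one of them has fewer. By
Proposition~\ref{prop-switch},
\[
\expec[P_k]\leq\frac{2n\ell_n}{M}
+2n\,\expec\big[\#\{v\in L_k\colon|\partial B_r^{(G_n)}(v)|<M\}\big].
\]
Let $Z_r$ be the size of generation $r$ of the limiting tree. By \eqref{eq-lcf},
$\delta_k\leq2\expec[D]/M+2\mu(|\cl(o)|\geq k,\,Z_r<M)$. An infinite tree has
$Z_r>0$, so
\begin{equation}
\label{eq-last}
\limsup_{k\to\infty}\delta_k\leq\frac{2\expec[D]}{M}+2\mu(0<Z_r<M).
\end{equation}

Every state $j\geq1$ of the Markov chain $(Z_r)_{r\geq1}$ is transient. Indeed,
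if $p_0^\star>0$, the chain can jump from $j$ to the absorbing state $0$. If
$p_0^\star=0$, the chain never decreases, and it leaves $j$ with positive
probability since $p_1^\star<1$. Hence $\mu(0<Z_r<M)\to0$ as $r\to\infty$.
Letting $r\to\infty$ and then $M\to\infty$ in \eqref{eq-last} proves
\eqref{eq-cond}.

Theorem~\ref{thm-main} and Corollary~\ref{cor-structure} now apply, and it
remains to evaluate the limits. The subtrees of the children of the root are
independent and each is finite with probability $\xi$, so
$\mu(|\cl(o)|=\infty,\,d_o=j)=p_j(1-\xi^j)$. Summing over $j$ gives $\zeta$.
Finally, by \eqref{eq-xi},
\[
\sum_{j\geq1}jp_j(1-\xi^j)
=\expec[D]\Big(1-\xi\sum_{j\geq1}p^\star_{j-1}\xi^{j-1}\Big)
=\expec[D](1-\xi^2).
\]
The statements about $\nu$ follow from the extinction criterion.\qed

\section{Discussion and open problems}
\label{sec-disc}

We close by placing the two proofs in the literature and describing their scope.

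\paragraph{Earlier proofs of Theorem~\ref{thm-main}.}
The proof in \cite{H21} first establishes the upper bound on $|\Cmax|$, which
also settles the case $\zeta=0$. For $\zeta>0$, it bounds $|\Cmax|$ from below by
the ratio of the sum of squares of the large component sizes to their sum, and
finds the double limit of each. Necessity and the local structure are then proved
by contradiction along subsequences. See also \cite[Section 2.6]{H24}, and
\cite{HP25}, where the same ratio is used for digraphs.

The inequality $P_k\geq|L_k|\,m$ in our proof is a rearrangement of that ratio
bound, and we do not claim it as new. The simplification comes from reading it,
before any limit is taken, as a bound on the distance between two sets. One
estimate then gives the upper bound, the lower bound, uniqueness and the local
structure, for all values of $\zeta$.

\paragraph{Earlier proofs of Theorem~\ref{thm-CM}.}
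Molloy and Reed \cite{MR95,MR98} and Janson and Luczak \cite{JL09} follow an
exploration of the graph for a linear number of steps. Bollob\'as and Riordan
\cite{BR15} combine local approximation with sprinkling, which calls for a
thinned model and for continuity of the survival probability. Van der Hofstad
couples two explorations to branching processes, one of them beyond size
$\sqrt n$, controls their growth generation by generation, and removes a bound on
the degrees by truncation \cite[Lemmas 3.3 and 3.5--3.7, Theorem 3.8]{H21}.

Lemma~\ref{lem-bridge} and Proposition~\ref{prop-switch} replace all five of these
results. The coupling argument in \cite{H21} aims to show that, for independent
uniform vertices $o_1$ and $o_2$, the probability on the left of
\[
\prob\big(|\partial B_r^{(G_n)}(o_1)|\geq r,\
|\partial B_r^{(G_n)}(o_2)|\geq r,\ o_1\nc o_2\big)\leq\frac{2\expec[D_n]}{r}
\]
vanishes as $n\to\infty$ and then $r\to\infty$. The displayed inequality, valid
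for all $n$, $r$ and $\boldsymbol d$, follows from \eqref{eq-switch} and Markov's
inequality.

\paragraph{Origin of the ideas.}
The passage from large components to large spheres is taken from
\cite[Lemma 2.9]{H21}. Proving uniqueness by a local modification that creates
something deterministically rare is the strategy of Burton and Keane \cite{BK89},
and the proof of Lemma~\ref{lem-bridge} is a finite mass transport in the spirit
of \cite{BLPS99}. Alon, Benjamini and Stacey \cite{ABS04} prove uniqueness of the
giant for percolation on expanders by showing that edges joining two large
clusters are rare. Their bound is probabilistic and concerns clusters whose size
grows with $n$, whereas Lemma~\ref{lem-bridge} is deterministic and applies at a
fixed radius. Switchings are a standard tool for graphs with given degrees, and
Joos, Perarnau, Rautenbach and Reed \cite{JPRR18} use them to decide whether a
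giant exists. We are not aware of an earlier appearance of
Lemma~\ref{lem-bridge} or Proposition~\ref{prop-switch}.

\paragraph{The Erd\H{o}s--R\'enyi graph.}
With independent edges of probability $p=\lambda/n$, no switching is needed.
Adding the edge $uv$ to a graph in which $u\nc v$ creates a bridge, and multiplies
the probability of the graph by $p/(1-p)$. Lemma~\ref{lem-bridge} thus gives
\eqref{eq-switch} with right side $2n(1-p)/p\leq2n^2/\lambda$.

\paragraph{What the method does not give.}
The longer proofs yield further results that we do not recover: exponential error
bounds in \cite{BR15}, the barely supercritical regime in \cite{JL09}, and typical
distances in \cite[Theorem 3.9]{H21}. We leave open whether typical distances can
be obtained from a version of Lemma~\ref{lem-bridge} for edges that lie on no
short cycle.

\appendix
\section{The local limit of the configuration model}
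\label{app-lc}

We prove the local convergence stated in Section~\ref{sec-model}. The argument is
standard; compare \cite[Section 2]{BR15} and \cite[Theorem 4.1]{H24}.

Fix $r\geq0$ and $t\in\{1,2\}$. Draw $t$ independent uniform roots, one after the
other. After drawing each root, reveal in breadth-first order the partners of all
still unpaired half-edges at vertices within distance $r$ of it. Stop and declare
failure if a vertex is reached twice. Otherwise, \emph{record} the degrees of the
vertices, roots included, in the order in which they are reached. The same
procedure, run on $t$ independent copies of the limiting tree, never fails. In
both settings, the record determines the balls of radius $r$ around the roots, up
to isomorphism and by the same rule.

Fix a record, which is a finite list, and let $n_j$ be the number of vertices of
degree $j$. Given that the exploration of $G_n$ has agreed with the record so far,
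the next vertex is new and has degree $j$ with probability
\[
\frac{n_j-O(1)}{n}\to p_j\quad\text{if it is a root},\qquad
\frac{j\,(n_j-O(1))}{\ell_n-O(1)}\to p_{j-1}^\star\quad\text{otherwise}.
\]
So the probability of each record converges to its probability for the trees.
There are countably many records and the limits sum to one, so the convergence
holds in total variation. With $X_n$ denoting the left side of \eqref{eq-lc}, it
follows that $\expec[X_n^t]\to\mu(B_r^{(G)}(o)\simeq H)^t$ for $t=1,2$.
Chebyshev's inequality gives \eqref{eq-lc}.\qed

\end{document}
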